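\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\dA}{\mathbb{A}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dQ}{\mathbb{Q}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dT}{\mathbb{T}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
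\newcommand{\EE}{\mathrm{E}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sol}[1]{\mathcal{S}ol_{#1}}
\newcommand{\SolE}[1]{\mathcal{S}ol^{\mathrm{E}}_{#1}}
\newcommand{\EbRc}[2]{\mathrm{E}^{\mathrm{b}}_{\dR\textnormal{-c}}(\mathrm{I}#1_{#2})}
\newcommand{\conv}{\mathbin{\overset{+}{\otimes}}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{Betti structures of hypergeometric equations without Galois descent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barco, Hien, Hohl and Sevenheck on fields of definition of the enhanced solutions of irreducible, possibly confluent, hypergeometric systems. We write a confluent system as the exponentially twisted direct image of a regular holonomic module on a surface. The solution sheaf of this module is given by Levelt's companion matrices, so it is defined over the required field from the start. The argument works for complex parameters and for arbitrary subfields of $\dC$.
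\end{abstract}

\section{Introduction}

This paper is about the smallest coefficients needed to describe the solutions of a hypergeometric equation, including their Stokes phenomenon. For regular equations, real structures appear in a theorem of Fedorov \cite[Theorem 2]{Fe}, which settled a conjecture of Corti and Golyshev. For confluent equations, the local system of solutions has to be replaced by the enhanced solution complex of D'Agnolo and Kashiwara \cite{DK16}. Barco, Hien, Hohl and Sevenheck \cite{BHHS} proved that this complex is defined over a field $K$ if the exponentials of the parameters are permuted by a Galois group over $K$.

Their proof realizes the equation by a Laurent polynomial in many variables, using results on GKZ systems and toric geometry. It then applies a theory of Galois descent for enhanced ind-sheaves, developed for this purpose. The realization requires a vanishing parameter, and this restriction is removed by means of Fourier transforms and the enhanced perverse t-structure.

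Here we give a proof that uses none of these tools. It has two steps.
\begin{enumerate}
\item In the regular case the monodromy is generated by two companion matrices, which have entries in $K$.
\item If the equation is confluent of type $(n,m)$, replacing the coefficient $q$ by $q\partial_x^{\,n-m}$ gives a system in two variables $(x,q)$. One of its composition factors comes from a regular hypergeometric equation, and integrating this factor against $e^{-x}$ returns the confluent equation.
\end{enumerate}
We obtain the following statement.

\begin{theorem}\label{theo:Intro}
Let $n\geq m\geq 0$, and let $\alpha_1,\ldots,\alpha_n,\beta_1,\ldots,\beta_m\in\dC$ satisfy $\alpha_i-\beta_j\notin\dZ$ for all $i,j$. Put
\[
P:=\prod_{i=1}^n(q\partial_q-\alpha_i)-q\prod_{j=1}^m(q\partial_q-\beta_j),
\qquad
\cH(\alpha;\beta):=\cD_{\Gm}/\cD_{\Gm}P .
\]
Let $K\subset\dC$ be a subfield containing the coefficients of
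\[
A(T):=\prod_{i=1}^n\big(T-e^{2\pi\ii\alpha_i}\big)
\qquad\text{and}\qquad
B(T):=\prod_{j=1}^m\big(T-e^{2\pi\ii\beta_j}\big).
\]
Then there is an object $H_K\in\EbRc{K}{(\Gm)_\infty}$ with
$\SolE{(\Gm)_\infty}(\cH(\alpha;\beta))\cong\dC\otimes_K H_K$.

In particular, this holds if the numbers $e^{2\pi\ii\alpha_i}$ and $e^{2\pi\ii\beta_j}$ lie in a finite Galois extension $L\subset\dC$ of $K$ and $\Gal(L/K)$ permutes each of these two families, counted with multiplicities.
\end{theorem}

For parameters in $[0,1)$, the last assertion is \cite[Theorem 1.1]{BHHS}. The more technical version \cite[Theorem 3.12]{BHHS} is recovered in Corollary \ref{cor:Ggood}. Apart from general $\cD$-module theory and the functorial properties of the Riemann--Hilbert correspondence, we use only the irreducibility criterion for hypergeometric modules and the classical local monodromies of the regular equation. These are stated in Proposition \ref{prop:Classical}.

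The closest earlier argument is due to Hien \cite{Hi}. Put $d=n-m>0$. Katz \cite[Theorem 6.2.1]{Ka} showed that the pull-back of $\cH(\alpha;\beta)$ under $u\mapsto u^d$ is the Fourier transform of the pull-back of a regular hypergeometric module, provided that no $d\alpha_i$ is an integer and that $\cH(\alpha;\beta)$ is not Kummer induced. Hien combined this with Levelt's matrices and middle extensions to compute the Stokes matrices of the pull-back, and found criteria for them to be real or rational. We take this strategy from him, and our Lemma \ref{lem:N}(2) is a two-variable form of Katz's computation. The idea of removing the condition on $d\alpha_i$ by a rank one twist is used by Sabbah and Yu \cite[Section 3]{SY}. What we add is Proposition \ref{prop:Realization}. It produces $\cH(\alpha;\beta)$ itself rather than a ramified pull-back, it applies to every irreducible confluent system, and it allows a twist with rational monodromy. Thus no descent is needed, either along a field extension or along a covering.

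Section \ref{sec:Betti} fixes notation and records two formal lemmas. The theorem is proved in Section \ref{sec:Hyp}. In Section \ref{sec:Appl} we deduce the criteria of \cite{BHHS} from it.

\section{Betti structures and exponential twists}\label{sec:Betti}

\subsection{Enhanced solutions}

We follow the notation of \cite{DK16,DK19,Ito}. All $\cD$-modules are algebraic, and sheaves of vector spaces are taken in the analytic topology. For a smooth complex variety $X$, let $X_\infty$ be the bordered space given by a smooth completion. Let $\pi\colon X\times\dR\to X$ be the projection and $t$ the coordinate on $\dR$.

Let $k$ be a field. A bounded complex $\cG$ of sheaves of $k$-vector spaces on $X\times\dR$ defines an enhanced ind-sheaf $k^\EE\conv\cG$ on $X_\infty$. Here $\conv$ is convolution in $t$, and $k^\EE$ is the formal inductive limit of the sheaves $k_{\{t\geq s\}}$ for $s\to+\infty$. This object belongs to the category $\EbRc{k}{X_\infty}$ of $\dR$-constructible enhanced ind-sheaves if the extension by zero of $\cG$ to the compactification of $X\times\dR$ is $\dR$-constructible.

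For a subfield $K\subset\dC$, we abbreviate the extension of scalars $\pi^{-1}\dC_X\otimes_{\pi^{-1}K_X}(\bullet)$ to $\dC\otimes_K(\bullet)$. It acts term by term on formal inductive limits, so that
\begin{equation}\label{eq:Scalars}
\dC\otimes_K(K^\EE\conv\cG)\cong\dC^\EE\conv(\dC\otimes_K\cG).
\end{equation}

\begin{definition}
A $K$-structure of $H\in\EbRc{\dC}{X_\infty}$ is an object $H_K\in\EbRc{K}{X_\infty}$ with $H\cong\dC\otimes_KH_K$.
\end{definition}

We write $\Sol{X}$ for the holomorphic and $\SolE{X_\infty}$ for the enhanced solution functor. Let $p\colon Y\to X$ be a morphism of smooth connected varieties. Put $\widetilde p:=p\times\id_\dR$ and $\delta:=\dim Y-\dim X$. For a regular function $f$ on $Y$, let $\cE^f=\mathcal{O}_Y\,e^f$. If $\cM$ is a holonomic and $\cS$ a regular holonomic $\cD_Y$-module, then
\begin{align}
\SolE{X_\infty}(p_+\cM)&\cong\EE p_{!!}\,\SolE{Y_\infty}(\cM)[\delta],\label{eq:Push}\\
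\SolE{Y_\infty}(\cS\otimes\cE^f)&\cong\dC^\EE\conv\big(\pi^{-1}\Sol{Y}(\cS)\big)_{\{t+\real f\geq0\}}.\label{eq:Twist}
\end{align}
See \cite[Section 9.4]{DK16} and \cite[Corollary 7.7.8]{KS16}, and \cite[Proposition 3.13]{Ito} for the algebraic setting. The morphism $Y_\infty\to X_\infty$ is semi-proper, so on ordinary sheaves $\RR\widetilde p_{!!}$ agrees with $\RR\widetilde p_!$ (see \cite[Section 2.2]{Ito}). The projection formula therefore gives, for a complex of sheaves $\cG$ on $Y\times\dR$,
\begin{equation}\label{eq:Sheaf}
\EE p_{!!}(\dC^\EE\conv\cG)\cong\dC^\EE\conv\RR\widetilde p_!\,\cG .
\end{equation}

\subsection{Two sources of $K$-structures}

Both lemmas of this subsection are standard. The principle of the first one is also used in \cite[Section 3]{BHHS}, to obtain a structure over the larger field $L$.

\begin{lemma}\label{lem:Push}
In the above situation, suppose that $\Sol{Y}(\cS)\cong\dC\otimes_K\cF$ for an algebraically constructible complex $\cF$ of sheaves of $K$-vector spaces. Then $\SolE{X_\infty}(p_+(\cS\otimes\cE^f))$ has the $K$-structure $K^\EE\conv\cG$, where
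\[
\cG:=\RR\widetilde p_!\big((\pi^{-1}\cF)_{\{t+\real f\geq0\}}\big)[\delta].
\]
\end{lemma}

\begin{proof}
Choose completions to which $p$ extends. The extension by zero of $\cG$ is then the direct image of an $\dR$-constructible complex under a proper real analytic map. Hence $K^\EE\conv\cG$ is $\dR$-constructible. By the projection formula for sheaves, $\RR\widetilde p_!$ commutes with $\dC\otimes_K(\bullet)$. So \eqref{eq:Push}, \eqref{eq:Twist} and \eqref{eq:Sheaf} identify the enhanced solutions with $\dC^\EE\conv(\dC\otimes_K\cG)$. Now apply \eqref{eq:Scalars}.
\end{proof}

\begin{lemma}\label{lem:Simple}
Let $j\colon U\hookrightarrow Y$ be the complement of a smooth divisor $Z$, and let $\cS$ be a simple holonomic $\cD_Y$-module. Suppose that $\cS|_U$ is a non-zero integrable connection with regular singularities, and that its solution sheaf is $\dC\otimes_K\cL$ for a $K$-local system $\cL$. Then $\cS$ is regular and $\Sol{Y}(\cS)\cong\dC\otimes_Kj_*\cL$, where $j_*$ is the underived direct image.
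\end{lemma}

\begin{proof}
Being simple, $\cS$ is the minimal extension of $\cS|_U$, and hence it is regular \cite[Sections 3.4 and 6.1]{HTT}. By the regular Riemann--Hilbert correspondence, $\Sol{Y}(\cS)[\dim Y]$ is a simple perverse sheaf, so it is the intersection complex of $\dC\otimes_K\cL$. Since $Z$ is a smooth divisor, Deligne's formula for this complex \cite[Section 8.2]{HTT} gives $\Sol{Y}(\cS)\cong j_*(\dC\otimes_K\cL)$. The stalk of this sheaf at a point of $Z$ is the kernel of $h-\id$, where $h$ is the local monodromy. Kernels commute with extension of scalars, so the natural map $\dC\otimes_Kj_*\cL\to j_*(\dC\otimes_K\cL)$ is an isomorphism.
\end{proof}

\section{Hypergeometric $\cD$-modules and a regular system in two variables}\label{sec:Hyp}

In this section we assume that $n\geq m$ and that $\alpha_i-\beta_j\notin\dZ$ for all $i,j$. Until the last proof we also assume $n\geq1$. On affine varieties we identify $\cD$-modules with their modules of global sections. We write
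\[
\theta:=q\partial_q,\qquad a(s):=\prod_{i=1}^n(s-\alpha_i),\qquad b(s):=\prod_{j=1}^m(s-\beta_j),
\]
so that $P=a(\theta)-q\,b(\theta)$. We need the following classical facts.

\begin{proposition}\label{prop:Classical}
\begin{enumerate}
\item[(1)] \textup{(\cite[Corollary 3.2.1]{Ka})} The $\cD_{\Gm}$-module $\cH(\alpha;\beta)$ is simple.
\item[(2)] \textup{(\cite[Section 2]{BH})} If $n=m$, its restriction to $\Gm\setminus\{1\}$ is a connection of rank $n$ with regular singularities. The monodromy of its solutions along a positively oriented circle $|q|=\rho$ has characteristic polynomial $A$ if $\rho<1$, and $B$ if $\rho>1$. The local monodromy at $q=1$ is the identity on a hyperplane.
\end{enumerate}
\end{proposition}

The next lemma and its proof are due to Levelt (\cite{Le}, see also \cite[Theorem 3.5]{BH}).

\begin{lemma}\label{lem:Levelt}
If $n=m$ and $A,B\in K[T]$, then the local system of solutions of $\cH(\alpha;\beta)$ on $\Gm\setminus\{1\}$ is the complexification of a $K$-local system.
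\end{lemma}

\begin{proof}
Let $V$ be the space of solutions at a base point. By Proposition \ref{prop:Classical}, the monodromy group acts irreducibly on $V$. It is generated by two elements $h_0,h_\infty$ with characteristic polynomials $A,B$ such that $h_\infty h_0^{-1}$ is a local monodromy at $1$. Thus $W:=\ker(h_0-h_\infty)$ has codimension at most one, and there is a vector $v\neq0$ satisfying the $n-1$ linear conditions $h_0^kv\in W$, $0\leq k\leq n-2$. It follows that $h_\infty^kv=h_0^kv$ for $0\leq k\leq n-1$.

Suppose that these $n$ vectors are linearly dependent. Then $v,\ldots,h_0^{n-2}v$ span a non-zero proper $h_0$-stable subspace of $V$. It lies in $W$, so it is also $h_\infty$-stable, contradicting irreducibility. Hence the $n$ vectors form a basis. In this basis $h_0$ and $h_\infty$ are the companion matrices of $A$ and $B$.
\end{proof}

Now let $d:=n-m>0$. Fix $c\in\dC$ with $c-d\alpha_i\notin\dZ$ for all $i$, and put
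\[
\gamma_k:=\frac{c-k}{d}\qquad(0\leq k<d).
\]
Then $\alpha_i-\gamma_k\notin\dZ$. So the results above apply to the module $\cH(\alpha;\beta,\gamma)$ of type $(n,n)$ obtained by appending the $\gamma_k$ to the $\beta_j$.

Let $Y:=\dA^1\times\Gm$, with coordinates $(x,q)$, and let $p\colon Y\to\Gm$ be the projection. We identify the open subset $Y^*:=\{x\neq0\}$ with $\Gm\times\Gm$ by means of the coordinates
\[
x\qquad\text{and}\qquad z:=(-d)^d\,q/x^d ,
\]
and exterior products will refer to this decomposition. Let $\cK_c:=\cD_{\Gm}/\cD_{\Gm}(x\partial_x-c)$ be the regular rank one connection with solution $x^c$. The main step of the proof is the following.

\begin{proposition}\label{prop:Realization}
There is a simple holonomic $\cD_Y$-module $\cS$ such that
\[
\cS|_{Y^*}\cong\cK_c\boxtimes\cH(\alpha;\beta,\gamma)
\qquad\text{and}\qquad
p_+(\cS\otimes\cE^{-x})\cong\cH(\alpha;\beta).
\]
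\end{proposition}

We will find $\cS$ among the composition factors of
\[
\cN:=\cD_Y/(\cD_YE+\cD_YQ),\qquad\text{where}\quad
E:=x\partial_x+d\theta-c,\quad Q:=a(\theta)-q\,b(\theta)\,\partial_x^d .
\]
Note the relations
\begin{equation}\label{eq:Weights}
[E,x]=x,\qquad[E,\partial_x]=-\partial_x,\qquad[E,q]=d\cdot q,\qquad[E,\theta]=0 .
\end{equation}
They imply that $E$ commutes with $Q$.

\begin{lemma}\label{lem:N}
\begin{enumerate}
\item[(1)] The module $\cN$ is holonomic.
\item[(2)] We have $\cN|_{Y^*}\cong\cK_c\boxtimes\cH(\alpha;\beta,\gamma)$, and this module is simple.
\item[(3)] We have $\cN/(\partial_x-1)\cN\cong\cH(\alpha;\beta)$ as $\cD_{\Gm}$-modules.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi$ and $\sigma$ be the symbols of $\partial_x$ and $\theta$. The symbol of $E$ cuts out the irreducible threefold $\sigma=-x\xi/d$ in $T^*Y$, which has coordinates $x,\xi,q$. The symbol $\sigma^n-q\sigma^m\xi^d$ of $Q$ does not vanish identically on it, as the coefficient of $q$ shows. So the characteristic variety has dimension at most two.

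(2) On $Y^*$ we have
\[
\partial_x^d=x^{-d}\prod_{k=0}^{d-1}(x\partial_x-k)=x^{-d}\prod_{k=0}^{d-1}\big(E-d(\theta-\gamma_k)\big),
\]
and therefore
\[
Q\equiv a(\theta)-z\,b(\theta)\prod_{k=0}^{d-1}(\theta-\gamma_k)\pmod{\cD_{Y^*}E}.
\]
In the coordinates $(x,z)$, the operator $\theta$ becomes $z\partial_z$ and $E$ becomes $x\partial_x-c$. This gives the isomorphism. The exterior product is the direct sum of the eigenspaces $x^k\otimes\cH(\alpha;\beta,\gamma)$ of $E$, for $k\in\dZ$. A non-zero submodule meets one of them non-trivially, so it contains that eigenspace by Proposition \ref{prop:Classical}(1). As $x$ is invertible, it contains all of them.

(3) Write $D:=\cD_{\Gm}=\dC[q^{\pm1}]\langle\theta\rangle$, and let $[R]$ denote the class of an operator $R$ in $M:=\cD_Y/(\partial_x-1)\cD_Y$. This is a left $D$-module and a right $\cD_Y$-module, and
\[
\cN/(\partial_x-1)\cN=M/(ME+MQ).
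\]
The monomials $\partial_x^lx^k$ form a $D$-basis of $\cD_Y$. Hence the classes $[x^k]=[\partial_x^kx^k]$, $k\geq0$, form a $D$-basis of $M$. Now
\[
\partial_x^kx^k=\prod_{l=1}^k(x\partial_x+l)=\prod_{l=1}^k(E-d\theta+c+l)
\]
is a monic polynomial of degree $k$ in $E$ with coefficients in $\dC[\theta]$. So the classes $[E^k]$ form a $D$-basis as well, and $M=D[1]\oplus ME$. Since $E$ and $Q$ commute, $MEQ\subset ME$, and thus $ME+MQ=ME+D[Q]$. Finally $[Q]=[P]$, because $P-Q=(\partial_x^d-1)\,q\,b(\theta)$. The quotient is therefore $D/DP$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Realization}]
The operator $E$ kills the generator of $\cN$. By \eqref{eq:Weights}, it follows that $\cN$ is a direct sum of eigenspaces of $E$, with integer eigenvalues. The same then holds for every subquotient $\cM$ of $\cN$. As $\partial_x$ lowers eigenvalues by one, looking at the component with the largest eigenvalue shows that $\partial_x-1$ is injective on $\cM$. The direct image $p_+(\cM\otimes\cE^{-x})$ is the relative de Rham complex $\cM\xrightarrow{\partial_x-1}\cM$ in degrees $-1$ and $0$. Hence
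\[
p_+(\cM\otimes\cE^{-x})\cong\Phi(\cM):=\cM/(\partial_x-1)\cM ,
\]
and by the snake lemma $\Phi$ is exact on subquotients of $\cN$. By Lemma \ref{lem:N}, the module $\cN$ has finite length and $\Phi(\cN)\cong\cH(\alpha;\beta)$. The latter module is simple, so some composition factor $\cS$ of $\cN$ satisfies $\Phi(\cS)\cong\cH(\alpha;\beta)$.

The restriction $\cS|_{Y^*}$ is a subquotient of the simple module $\cN|_{Y^*}$. It remains to show that it is not zero. Suppose it is, so that $x$ acts locally nilpotently on $\cS$. Multiplying an eigenvector of $E$ by a suitable power of $x$, we find an eigenvector $v\neq0$ of $E$ with $xv=0$. Then $x\partial_xv=-v$, and since $d\neq0$, the vector $v$ is also an eigenvector of $\theta$. Thus $\cS=\cD_Yv$ is spanned by eigenvectors of $\theta$, and so is its quotient $\Phi(\cS)\cong D/DP$. In particular, $DP$ contains a non-zero element of $\dC[\theta]$. But $D=\bigoplus_{k\in\dZ}q^k\dC[\theta]$ is a graded ring without zero divisors and $P$ is not homogeneous, so no non-zero multiple of $P$ is homogeneous. This is a contradiction.
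\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Intro}]
Let first $n=m$. If $n\geq1$, then Proposition \ref{prop:Classical} and Lemma \ref{lem:Levelt} allow us to apply Lemma \ref{lem:Simple} to $\cH(\alpha;\beta)$ and the divisor $\{1\}\subset\Gm$. If $n=0$, then $P=1-q$, and $\cH(\alpha;\beta)$ is regular with solution complex $\dC_{\{1\}}[-1]$. In both cases we conclude by Lemma \ref{lem:Push}, with $p=\id$ and $f=0$.

Let now $d=n-m>0$. Choose $\lambda\in\dQ\setminus\{0\}$ different from all the numbers $e^{2\pi\ii d\alpha_i}$; for real parameters one can take $\lambda=2$. Choose $c\in\dC$ with $e^{2\pi\ii c}=\lambda$. Then $c-d\alpha_i\notin\dZ$, so Proposition \ref{prop:Realization} provides a module $\cS$. The two polynomials attached to $\cH(\alpha;\beta,\gamma)$ are
\[
A(T)\qquad\text{and}\qquad B(T)\prod_{k=0}^{d-1}\big(T-e^{2\pi\ii\gamma_k}\big)=B(T)\,(T^d-\lambda).
\]
Both lie in $K[T]$, and the solution $x^c$ of $\cK_c$ has monodromy $\lambda\in K$. Let $j\colon U\hookrightarrow Y$ be the inclusion of $U:=\{x\neq0,\ z\neq1\}$. By Proposition \ref{prop:Classical}(2) and Lemma \ref{lem:Levelt}, $\cS|_U$ is a connection of rank $n$ with regular singularities, and its solution sheaf is $\dC\otimes_K\cL$ for a $K$-local system $\cL$. The complement of $U$ is the disjoint union of the smooth curves $\{x=0\}$ and $\{x^d=(-d)^dq\}$. By Lemma \ref{lem:Simple}, $\cS$ is regular and $\Sol{Y}(\cS)\cong\dC\otimes_Kj_*\cL$. Since $\cH(\alpha;\beta)\cong p_+(\cS\otimes\cE^{-x})$, Lemma \ref{lem:Push} shows that
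\[
H_K:=K^\EE\conv\RR\widetilde p_!\big((\pi^{-1}j_*\cL)_{\{t\geq\real x\}}\big)[1]
\]
is a $K$-structure of $\SolE{(\Gm)_\infty}(\cH(\alpha;\beta))$.

Under the hypothesis of the last assertion, the coefficients of $A$ and $B$ lie in $L$ and are fixed by $\Gal(L/K)$. Hence they lie in $K$.
\end{proof}

\section{Applications}\label{sec:Appl}

We first recover \cite[Theorem 3.12]{BHHS}, whose hypothesis is phrased through symmetries of a Laurent polynomial. Let $n\geq m$, let $\alpha_i,\beta_j\in[0,1)$ satisfy $\alpha_i\neq\beta_j$ for all $i,j$, and let $r\geq0$ be such that $\beta_1=\ldots=\beta_r=0$. Let $L\subset\dC$ be a finite Galois extension of $K$ containing all $e^{2\pi\ii\alpha_i}$ and $e^{2\pi\ii\beta_j}$.

Let $\dT$ be the torus with coordinates $x_{r+1},\ldots,x_{m+n}$. Let $\cF$ be the rank one $L$-local system on $\dT$ with monodromy $e^{-2\pi\ii\beta_j}$ around $x_j=0$ for $r<j\leq m$, and $e^{-2\pi\ii\alpha_i}$ around $x_{m+i}=0$ for $1\leq i\leq n$. For $g\in\Gal(L/K)$, the conjugate $\overline{\cF}^g$ is the sheaf $\cF$ on which $l\in L$ acts as $g(l)$. Put
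\[
f:=\sum_{k=r+1}^{m}x_k+\sum_{k=m+1}^{m+n}\frac1{x_k}+q\prod_{k=r+1}^{m+n}x_k .
\]

\begin{corollary}\label{cor:Ggood}
Suppose that for every $g\in\Gal(L/K)$ there is an automorphism $\varrho_g$ of the variety $\dT$ such that $\varrho_{g!}\cF\cong\overline{\cF}^g$ and $f\circ(\varrho_g\times\id_{\Gm})=f$. Then $\SolE{(\Gm)_\infty}(\cH(\alpha;\beta))$ has a $K$-structure.
\end{corollary}

In \cite{BHHS} it is also required that the $\varrho_g$ form a group action and that the isomorphisms satisfy a cocycle condition. Neither is needed here.

\begin{proof}
Put $y_k:=x_k$ for $k\leq m$ and $y_k:=1/x_k$ for $k>m$. The invariance of $f$ means that $\varrho_g^*$ fixes both $\sum_ky_k$ and $\prod_{k\leq m}y_k\prod_{k>m}y_k^{-1}$. The functions $\varrho_g^*y_k$ are linearly independent units, so they are scalar multiples of distinct monomials. By the invariance of the sum, they are the $y_k$ in some order. By the invariance of the product, this permutation preserves the blocks $k\leq m$ and $k>m$.

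The monodromies of $\overline{\cF}^g$ are obtained from those of $\cF$ by applying $g^{-1}$. So the isomorphism $\varrho_{g!}\cF\cong\overline{\cF}^g$ shows that $g$ permutes each of the families $(e^{2\pi\ii\alpha_i})_i$ and $(e^{2\pi\ii\beta_j})_{j>r}$. The remaining roots of $B$ are equal to $1$. Hence Theorem \ref{theo:Intro} applies.
\end{proof}

The criteria for real and rational structures in \cite[Section 4]{BHHS} are special cases of the following.

\begin{corollary}
Let $\alpha,\beta$ be as in Theorem \ref{theo:Intro}. If each of the two families is stable under $s\mapsto-\overline{s}$, modulo $\dZ$ and with multiplicities, then $\SolE{(\Gm)_\infty}(\cH(\alpha;\beta))$ has an $\dR$-structure. If $A$ and $B$ are products of cyclotomic polynomials, it has a $\dQ$-structure.
\end{corollary}

\begin{proof}
The polynomials $A$ and $B$ have real coefficients in the first case and rational coefficients in the second.
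\end{proof}

\begin{remark}
In the Galois condition the parameters are counted with multiplicities, as they are in the proof of \cite[Theorem 1.1]{BHHS}. This cannot be avoided. For $\alpha=(\frac13,\frac13,\frac23)$ and $m=0$, the set of roots of $A$ is Galois stable over $\dQ$, but the monodromy has non-real trace. So not even the local system of solutions is defined over $\dQ$.
\end{remark}

\end{document}
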